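\documentclass[a4paper,12pt]{amsart}
\usepackage{enumerate,amsfonts,amsmath,amsthm,amssymb,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\End}{\mathrm{End}_{\F}\,\U}

\title{Sums and products in finite-dimensional simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak g$ be a simple Lie algebra of dimension $d$ over an arbitrary field and let $A$ be a finite generating set of $\mathfrak g$. We prove that $|A+[A,A]|\geq |A|^{1+\varepsilon}$, unless $A$ is a large subset of a form of $\mathfrak g$ over a finite field. Here $1/\varepsilon$ is bounded by a polynomial in $d$. This is deduced from a sum-product theorem for all finite-dimensional simple algebras, associative or not.
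\end{abstract}
\maketitle

\section*{Introduction}

A finite subset of a field cannot be almost closed under both addition and multiplication, unless it is close to a subfield. This principle is due to Erd\H{o}s and Szemer\'edi \cite{ES} for the integers and to Bourgain, Katz and Tao \cite{BKT} for finite fields; see \cite{T} for other associative rings. Its counterpart for groups is the product theorem of Helfgott \cite{H}, Breuillard, Green and Tao \cite{BGT}, and Pyber and Szab\'o \cite{PS}: if $A$ generates a finite simple group of Lie type, then $A^3$ is the whole group or $|A^3|\geq |A|^{1+\varepsilon}$, where $\varepsilon>0$ depends only on the rank.

For simple Lie algebras, with the sum and the bracket as operations, the corresponding problem has been solved only in part. The closest results are the following:
\begin{itemize}
\item Dona \cite{D} treated $\mathfrak{sl}_n$, $\mathfrak{so}_n$, $\mathfrak{sp}_{2n}$ and the five exceptional algebras, when the characteristic is not too small. He showed that $|A^k|\geq |A|^{1+\varepsilon}$ for symmetric generating sets $A$ away from subfields. Here $A^k$ consists of the elements built from $k$ elements of $A$, and $k$ depends on the algebra.

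\item Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite{BJM} bounded the diameter of every finite simple Lie algebra $\mathfrak g$ by a fixed power of $\log|\mathfrak g|$.
\end{itemize}
Discretized estimates over the real numbers were obtained by He and de Saxc\'e in \cite{HS}.

These results leave open whether a sum-bracket theorem holds for every simple Lie algebra, including those of Cartan type and the unclassified ones in characteristics $2$ and $3$. In this article we show that it does. We also identify the sets that fail to grow, and we show that one sum and one bracket are enough.

We write $\langle A\rangle$ for the subring generated by $A$. A finite form of a simple algebra is a subring which is the span, over a finite subfield of the centroid, of a basis over the centroid. Our first result is:

\begin{thm}\label{lie}
There is an absolute constant $C$ with the following property. Let $\mathfrak g$ be a simple Lie algebra of finite dimension $d$ over any field, let $A$ be a finite set that generates $\mathfrak g$ as an algebra, and put $\varepsilon=(2d)^{-C}$. Then
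$$|A+[A,A]|\ \geq\ |A|\cdot\min\left\{|A|,\ \frac{|\langle A\rangle|}{|A|}\right\}^{\varepsilon}.$$
Moreover, if $|A+[A,A]|<|A|^{1+\varepsilon}$, then $\langle A\rangle$ is a finite form of $\mathfrak g$.
\end{thm}

A polynomial dependence on $d$ cannot be avoided, because the Witt algebras force $\varepsilon\leq 4/(d-1)$ (Remark \ref{witt}). We do not determine the best value of $C$.

The Jacobi identity is needed only to see that $\mathrm{ad}\,A$ generates the multiplication algebra of $\mathfrak g$. Accordingly, Theorem \ref{lie} is a particular case of a statement about arbitrary simple algebras.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\U$ be a simple (associative or non-associative) algebra of finite dimension $d$ over any field and put $\varepsilon=(2d)^{-C}$. Let $A\subseteq P$ be non-empty finite subsets of $\U$ such that the left and right multiplications by elements of $P$ generate the multiplication algebra of $\U$. Set
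$$Z=\{\pm ab,\ \pm ba\mid a\in A,\ b\in P\},\qquad K=\frac{|A+Z|}{|A|}.$$
If $K<|A|^{\varepsilon}$, then $\langle P\rangle$ is a finite form of $\U$ and $|\langle P\rangle|\leq K^{1/\varepsilon}|A|$.
\end{thm}

Suppose that $A$ generates $\U$. Then one may take $P=A$ if $\U$ is Lie or associative, and $P=A\cup AA$ if $\U$ is a Jordan algebra of characteristic different from $2$. In every case one may take the products of at most $2^{d-1}$ elements of $A$, and this leads to a diameter bound for all finite simple rings.

\begin{cor}\label{diam}
Let $\U$ be a finite simple ring, not necessarily associative, of dimension $d$ over its centroid, and let $A$ generate $\U$ as a ring. Then every element of $\U$ is the value of an expression in sums, differences and products with at most $(2\log_2|\U|)^{c(d)}$ occurrences of elements of $A$, where $c(d)$ depends only on $d$.
\end{cor}

The proof uses no classification and no root systems. Since the multiplication algebra is a full matrix algebra, a set that does not grow gives rise to a very large set of operators. A counting argument shows that many of these operators differ by elements of the centroid. The scalars so obtained do not grow either, so they determine a finite field, and we construct the form over this field.

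Three ingredients come from earlier work. Lemma \ref{lp} is an inequality of Larsen--Pink type \cite{LP}; it is a version for direct powers of $\U$ of the subspace estimate of Dona \cite{D}. Using such an inequality to find many elements in a centralizer is an idea from \cite{LP,H,BGT,PS}. Lemma \ref{field} is the standard quotient set argument of sum-product theory \cite{BKT,GK,T}.

Section \ref{prel} fixes the notation and recalls the facts that we quote. Section \ref{inter} contains the three steps described above: the subspace estimate, the lemma on fields and the construction of the form. The results stated here are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

An \textbf{algebra} is a finite-dimensional vector space $\U$ with a bilinear product. It is \textbf{simple} if $\U^2\neq 0$ and its only ideals are $0$ and $\U$. A \textbf{subring} is an additive subgroup closed under the product. We denote by $L_x$ and $R_x$ the operators $y\mapsto xy$ and $y\mapsto yx$. Together with the identity they generate the \textbf{multiplication algebra} $M(\U)$. All algebras of operators are understood to be unital. The centralizer of $M(\U)$ is the \textbf{centroid} of $\U$.

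If $\U$ is simple, then its centroid is a field $\F$, the product is $\F$-bilinear, and $M(\U)=\End$ (see \cite[Chapter X, \S 1]{J}). We call $\U$ \textbf{central simple} if $\F$ is the ground field. For a simple algebra the map $x\mapsto (L_x,R_x)$ is injective, since its kernel is a proper ideal.

Let $\dim_{\F}\U=d$ and let $\Gamma$ be a generating set of the $\F$-algebra $\End$. The span of the words of length at most $j$ in $\Gamma$ increases strictly with $j$ until it is all of $\End$. Hence $\End$ has a basis that consists of words of length less than $d^2$. We call it a \textbf{basis of short words}.

For subsets $S,T$ of a ring we put $S+T=\{x+y\mid x\in S,\ y\in T\}$ and $ST=\{xy\mid x\in S,\ y\in T\}$. In a Lie algebra the latter set is written $[S,T]$. If $n$ is a positive integer, then $nS$ is the sum of $n$ copies of $S$, and from now on $S^n$ is the Cartesian power. If $\xi$ is a scalar or an operator, then $\xi S$ is the image of $S$ under $\xi$. The set $S$ is \textbf{symmetric} if $S=-S$ and $0\in S$.

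We need two facts on non-empty finite subsets of an abelian group.

\begin{lem}[Pl\"unnecke's inequality]\cite{P}\label{plu}
If $|A+Z|\leq K|A|$, then there is a non-empty subset $A'\subseteq A$ such that $|A'+nZ|\leq K^n|A'|$ for all $n\geq 1$. In particular $|nZ|\leq K^n|A|$. \hfill\qedsymbol
\end{lem}

\begin{lem}[Ruzsa's covering lemma]\cite[Lemma 2.14]{TV}\label{cov}
If $|A+Y|\leq K|A|$, then $Y$ is covered by at most $K$ translates of $A-A$. \hfill\qedsymbol
\end{lem}

\section{Intermediate results}\label{inter}

In this section $\U$ is a central simple algebra of dimension $d$ over a field $\F$. Our estimates carry no multiplicative constants. This matters over small fields, where a factor exponential in $d$ could exceed $|\U|$.

\subsection{On intersections with subspaces}

\begin{lem}\label{lp}
Let $\Omega$ be a basis of $\End$, let $S\subseteq\U$ be finite and symmetric, and put $S_\Omega=\sum_{\omega\in\Omega}\omega S$. If $W$ is a subspace of $\U^n$ and $s=2n^3d^5$, then
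$$|S^n\cap W|\leq |sS_\Omega|^{(\dim W)/d}.$$
\end{lem}
\proof
Let $w=\dim W$. We may assume that $w\geq 1$. Put $D=wd$, so that $D\leq nd^2$. Linear maps $\U^{nd}\to\U^w$ are $w\times nd$ matrices over $\End$. The matrices $E_1,\dots,E_m$ with one entry in $\Omega$ and all other entries zero form a basis of this space. The subspace $W^d\subseteq\U^{nd}$ and the space $\U^w$ both have dimension $D$. Therefore, after a choice of bases,
$$f(t_1,\dots,t_m)=\det\Big(\sum_i t_iE_i\big|_{W^d}\Big)$$
is a non-zero polynomial of degree $D$.

We claim that for some $r\leq 2D$ there are $r\times r$ matrices $\Theta_i$, with entries in $\{0,1,\dots,D\}$, such that $E=\sum_iE_i\otimes\Theta_i$ is injective on $W^d\otimes\F^r=W^{dr}$. If the characteristic is zero or larger than $D$, then $f$ does not vanish on all of $\{0,\dots,D\}^m$, and $r=1$ works.

Suppose that the characteristic is $p\leq D$. Take $r=2D$, so that $p^r>rD$, and regard $\F_{p^r}$ as a subfield of an algebraic closure $\overline{\F}$. For a uniformly random $t\in\F_{p^r}^m$, each of the $r$ values
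$$f(t_1^{p^j},\dots,t_m^{p^j}),\qquad 0\leq j<r,$$
is zero with probability at most $D/p^r$, by the Schwartz--Zippel lemma. Choose $t$ for which none of them is zero. Let $\Theta_i$ be the matrix of multiplication by $t_i$ in a fixed basis of $\F_{p^r}$ over $\F_p$. Over $\overline\F$ these matrices are simultaneously conjugate to $\mathrm{diag}(t_i,t_i^p,\dots,t_i^{p^{r-1}})$. So the determinant of $E$ on $W^{dr}$ is the product of the $r$ values above, and the claim follows.

Now $E$ maps $(S^n\cap W)^{dr}$ injectively into $\U^{wr}$. Each coordinate of an image is a sum, over $ndr$ elements $x\in S$ and over $\omega\in\Omega$, of terms $c\,\omega(x)$ with integers $0\leq c\leq D$. Since $ndrD\leq s$, this coordinate lies in $sS_\Omega$. Thus $|S^n\cap W|^{dr}\leq|sS_\Omega|^{wr}$.
\endproof

\subsection{A technical result on subsets of a field}

The next lemma is well known up to constant factors. We include a proof because we need it without them.

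\begin{lem}\label{field}
Let $B\subseteq\F$ be finite and symmetric. Suppose that $|4(BB)|\leq\kappa|B|$, where $\kappa\geq 1$ and $\kappa^8<|B|$. Then there are a finite subfield $\F_q\subseteq\F$ with $q\geq|B|$ and a non-zero $\mu\in\F$ such that $\mu\F_q\subseteq 8(BB)$.
\end{lem}
\proof
Put $m=|B|$, so that $m\geq 2$, and
$$Q=\left\{\frac{b_1-b_2}{b_3-b_4}\ \Big|\ b_i\in B,\ b_3\neq b_4\right\}.$$
A scalar $\xi$ lies in $Q$ if, and only if, $|B+\xi B|<m^2$. If $\xi\in Q$ has denominator $\delta=b_3-b_4$, then
\begin{equation}\label{den}
\delta(B+\xi B)\subseteq 4(BB),\qquad\text{and hence}\qquad |B+\xi B|\leq\kappa m.
\end{equation}
By Lemma \ref{cov} we have $\xi B\subseteq X_\xi+2B$ with $|X_\xi|\leq\kappa$. Since $1\in Q$, Lemma \ref{plu} gives $|5B|\leq\kappa^5m$. For $\xi,\eta\in Q$ we obtain
$$B+(\xi+\eta)B\subseteq X_\xi+X_\eta+5B,\qquad B+\xi\eta B\subseteq\xi X_\eta+2X_\xi+5B.$$
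Both sets have at most $\kappa^8m<m^2$ elements, so $\xi+\eta$ and $\xi\eta$ lie in $Q$. Therefore $Q$ is a finite field $\F_q$. If $0\neq\beta\in B$, then $B\subseteq\beta\F_q$, and in particular $q\geq m$.

The equation $x+\xi y=x'+\xi y'$ has exactly $(q-1)m^2+m^2(m-1)^2$ solutions with $x,y,x',y'\in B$ and $\xi\in\F_q^\times$. By averaging and the Cauchy--Schwarz inequality, some $\xi\in\F_q^\times$ satisfies
\begin{equation}\label{cs}
|B+\xi B|\geq\frac{m^2(q-1)}{(q-1)+(m-1)^2}.
\end{equation}
Suppose that $m^2<q$. Then the right side exceeds $m^2/2$, and (\ref{den}) gives $m<2\kappa<2m^{1/8}$. This forces $m=2$. Then $B=\{0,\beta\}$ with $\beta=-\beta$, so $q=2$, a contradiction.

Hence $m\leq q\leq m^2$. It follows that $m^2(q-1)\geq q(q-1)$ and $m^2(q-1)>q(m-1)^2$, so the right side of (\ref{cs}) exceeds $q/2$. Thus $B+\xi B$ contains more than half of the additive group $\beta\F_q$, and $2(B+\xi B)=\beta\F_q$. By (\ref{den}) we may take $\mu=\delta\beta$.
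\endproof

\subsection{On approximate subrings}

\begin{defn}
Let $K\geq 1$. A finite symmetric set $G\subseteq\U$ is a \textbf{$K$-approximate subring} if each of $G+G$ and $GG$ is covered by at most $K$ translates of $G$. An operator $\tau\in\End$ is \textbf{$K$-controlled} on $G$ if $\tau G$ is covered by at most $K$ translates of $G$.
\end{defn}

\begin{prop}\label{form}
There is an absolute constant $C_0$ with the following property. Let $G$ be a $K$-approximate subring of $\U$ such that
\begin{equation}\label{large}
K^{(2d)^{C_0}}<|G|.
\end{equation}
Suppose that $\End$ is generated by a non-empty set $\Gamma$ of at most $2d$ operators, each $K$-controlled on $G$. Let $\mathcal R$ be the smallest $\Gamma$-stable subring containing $G$. Then $\U$ has a finite form $V\subseteq\mathcal R$ such that:
\begin{enumerate}
\item[(i)] $|V|\leq K^{(2d)^{C_0}}|G|$;
\item[(ii)] $V$ contains every $b\in\U$ for which $L_b$ and $R_b$ are $K$-controlled on $G$.
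\end{enumerate}
\end{prop}

We keep these hypotheses until the end of the section, and we fix a basis $\Omega$ of short words in $\Gamma$. We write $X\lesssim Y$ if $X\leq K^{(2d)^c}Y$ for an absolute constant $c$, which may change from line to line but does not depend on $C_0$. Only finitely many such constants occur. We choose $C_0$ large compared with all of them. Then (\ref{large}) says that each inequality of the form
\begin{equation}\label{absurd}
|G|^{1/d}\lesssim 1
\end{equation}
that we meet is false.

Call a set \textbf{small} if it is symmetric and is covered by $\lesssim 1$ translates of $G$. Thus $G$ and $GG$ are small. The set $nG$ is covered by $K^{n-1}$ translates of $G$, and the image of $G$ under a word of length $j$ in $\Gamma$ is covered by $K^j$ translates. Therefore a sum of $(2d)^{O(1)}$ small sets is small, and so is the image of a small set under a word of length $(2d)^{O(1)}$. We use two further properties.

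\begin{enumerate}
\item[(a)] If $S$ is small, $n\leq(2d)^{O(1)}$ and $W$ is a subspace of $\U^n$, then
$$|S^n\cap W|\lesssim|G|^{(\dim W)/d}.$$
This follows from Lemma \ref{lp}, because $sS_\Omega$ is small and $(\dim W)/d\leq n$.

\item[(b)] Let $Y$ be a finite subset of an abelian group, and let $\varphi_1,\dots,\varphi_n$ be additive maps from this group to $\U$, with $n\leq(2d)^{O(1)}$. If each $\varphi_i(Y)$ lies in a small set, then there is $Y_0\subseteq Y$ with $|Y_0|\gtrsim|Y|$ and $\varphi_i(Y_0-Y_0)\subseteq 2G$ for all $i$. Indeed, record for each $y\in Y$ and each $i$ one of the covering translates that contains $\varphi_i(y)$. There are $\lesssim 1$ possible records, and we let $Y_0$ consist of the elements with the most frequent one.
\end{enumerate}

The main step is to find many scalars.

\begin{lem}\label{scalars}
There are a finite symmetric set $B\subseteq\F$ with $|B|\gtrsim|G|^{1/d}$ and a non-zero $e\in\U$ such that $(BB)e$ is a small subset of $\mathcal R$.
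\end{lem}
\proof
Let $n=d^4$, index the coordinates of $\U^n$ by $\Omega\times\Omega$, and consider the linear map
$$\Phi:\U^n\to\End,\qquad \Phi(x)=\sum_{\omega,\omega'\in\Omega}\omega\,L_{x_{\omega,\omega'}}\,\omega'.$$
Its image is the ideal of $\End$ generated by the left multiplications. This ideal is non-zero, so $\Phi$ is surjective and $\dim\ker\Phi=nd-d^2$. By (a), each fibre of $\Phi$ on $G^n$ has at most $|(2G)^n\cap\ker\Phi|\lesssim|G|^{n-d}$ elements. Hence the set $\mathcal T=\Phi(G^n)$ satisfies
\begin{equation}\label{many}
|\mathcal T|\gtrsim|G|^d.
\end{equation}
Every operator in $\mathcal T$ maps $\mathcal R$ into itself.

Call $v\in\U$ \emph{good} if $\omega v\in 2G$ and $\omega\gamma v\in 2G$ for all $\omega\in\Omega$ and $\gamma\in\Gamma$. The set $S_0=\sum_{\omega\in\Omega}\omega\big(2d^2(GG)\big)$ is small, and the formula for $\Phi$ shows that
\begin{equation}\label{good}
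Tv\in S_0\quad\text{and}\quad T\gamma v\in S_0\qquad\text{for $T\in\mathcal T$, $\gamma\in\Gamma$ and $v$ good.}
\end{equation}
By (b), applied to $Y=G$, the set $2G$ contains $\gtrsim|G|$ good vectors. By (a), a proper subspace of $\U$ contains $\lesssim|G|^{1-1/d}$ elements of $2G$. Since (\ref{absurd}) is false, there is a basis $e_1,\dots,e_d$ of $\U$ that consists of good vectors in $2G$.

Now consider the linear map
$$\Psi:\End\to\U^{d|\Gamma|},\qquad\Psi(T)=\big((T\gamma-\gamma T)e_i\big)_{\gamma\in\Gamma,\ 1\leq i\leq d}.$$
Its kernel is the centralizer of $\Gamma$, which is $\F$. So its image has dimension $d^2-1$. By (\ref{good}), for $T\in\mathcal T$ all coordinates of $\Psi(T)$ lie in the small set $S_0+\sum_{\gamma\in\Gamma}\gamma S_0$. Property (a) gives
$$|\Psi(\mathcal T)|\lesssim|G|^{d-1/d}.$$
Comparing with (\ref{many}), we find a fibre of $\Psi$ on $\mathcal T$ with $\gtrsim|G|^{1/d}$ elements. It has the form $T_0+\Lambda$, where $T_0\in\mathcal T$ and $0\in\Lambda\subseteq\F$. Then $\Lambda-\Lambda\subseteq\mathcal T-\mathcal T$. Hence the scalars in $\Lambda-\Lambda$ preserve $\mathcal R$ and, by (\ref{good}), they map good vectors into $2S_0$.

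Put $e=e_1$. Since $\Lambda e\subseteq 2S_0$, we may apply (b) to $Y=\Lambda$ and the maps $\lambda\mapsto\omega(\lambda e)$ and $\lambda\mapsto\omega\gamma(\lambda e)$. We obtain $\Lambda_0\subseteq\Lambda$ with $|\Lambda_0|\gtrsim|G|^{1/d}$ such that, for $B=\Lambda_0-\Lambda_0$, all vectors in $Be$ are good. Therefore $(BB)e\subseteq 2S_0\cap\mathcal R$.
\endproof

\proof[Proof of Proposition \ref{form}]
Take $B$ and $e$ from Lemma \ref{scalars}. The set $4(BB)e$ is small and lies on the line $\F e$, so (a) gives $|4(BB)|\lesssim|G|^{1/d}\lesssim|B|$. Thus $|4(BB)|\leq\kappa|B|$ with $1\leq\kappa\lesssim 1$. Moreover $\kappa^8<|B|$, because (\ref{absurd}) is false. Lemma \ref{field} provides a finite subfield $\F_q$ and a non-zero vector $u_1=\mu e$ such that $\F_qu_1$ is a small subset of $\mathcal R$ and
\begin{equation}\label{q}
q\gtrsim|G|^{1/d}.
\end{equation}
A small set has $\lesssim|G|$ elements, whereas $q^{d+1}\gtrsim|G|^{1+1/d}$. Hence each small $\F_q$-subspace that occurs below has dimension at most $d$ over $\F_q$.

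Suppose that $u_1,\dots,u_j$ have been chosen. If their $\F_q$-span is not $\Gamma$-stable, choose $u_{j+1}=\gamma u_i$ outside it, with $\gamma\in\Gamma$ and $i\leq j$. Each $\F_qu_j$ is the image of $\F_qu_1$ under a word of length less than $j$. So the span of $u_1,\dots,u_j$ is small for $j\leq d+1$, and the process must stop at some $j\leq d$. We obtain a small $\Gamma$-stable $\F_q$-subspace $V\subseteq\mathcal R$. Its $\F$-span is non-zero and stable under $\End$, so it equals $\U$. Thus $j=d$ and $u_1,\dots,u_d$ is a basis of $\U$ over $\F$. Since $V$ is small, (i) holds.

If $\tau$ is any operator that is $K$-controlled on $G$, then $V+\tau V$ is a small $\F_q$-subspace. Its dimension is at most $d$, and therefore $\tau V\subseteq V$. Consider the $\F_q$-subspace
$$N=\{x\in\U\mid L_xV\subseteq V,\ R_xV\subseteq V\}.$$
We have just shown that $N$ contains every element $b$ as in (ii). In particular it contains $G$, and hence $2G$.

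For $x\in N$, the matrices of $L_x$ and $R_x$ in the basis $u_1,\dots,u_d$ have entries in $\F_q$. Pairs of such matrices that are linearly independent over $\F_q$ remain so over $\F$. Since $x\mapsto(L_x,R_x)$ is $\F$-linear and injective, we conclude that $\dim_{\F_q}N\leq d$.

As $V$ is small, some translate of $G$ contains $\gtrsim q^d$ elements of $V$. Taking differences we get $|2G\cap V|\gtrsim q^d$. If $2G\cap V$ were contained in a proper $\F_q$-subspace of $V$, we would have $q\lesssim 1$, and (\ref{q}) would give (\ref{absurd}). So $2G\cap V$ spans $V$. Hence $V\subseteq N$, and comparison of dimensions gives $V=N$. This shows that $VV\subseteq V$, so $V$ is a finite form of $\U$, and it also proves (ii).
\endproof

\section{Proofs of Theorems \ref{lie} and \ref{main}}\label{proofs}

\proof[Proof of Theorem \ref{main}]
We replace the ground field by the centroid $\F$. This preserves the generation hypothesis and does not increase $d$, so it suffices to treat a central simple algebra. Note that $K\geq 1$, and so $|A|\geq 2$. Among the operators $L_b$ and $R_b$, $b\in P$, choose a basis $\Gamma$ of their linear span. Then $1\leq|\Gamma|\leq 2d$ and $\Gamma$ generates $\End$. Let $\Omega$ be a basis of short words in $\Gamma$.

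We show that $G=A-A$ is an approximate subring. Put $H=2Z$, which is symmetric because $Z=-Z$. Lemma \ref{plu} gives $|nH|\leq K^{2n}|A|$ for all $n$, as well as a non-empty $A'\subseteq A$ with $|A'+H|\leq K^2|A'|$. By Lemma \ref{cov},
\begin{equation}\label{H}
H\subseteq X+G\qquad\text{for some $X$ with }|X|\leq K^2.
\end{equation}
If $\tau$ is $L_b$ or $R_b$ with $b\in P$, then $\tau G\subseteq H$. Hence $\tau$ is $K^2$-controlled on $G$, and $\tau H\subseteq\tau X+H$. By induction on the length of $\omega$, each set $\omega H$ with $\omega\in\Omega$ is covered by at most $K^{2d^2}$ translates of $H$.

The common kernel of the operators in $\Gamma$ is a proper $\Gamma$-stable subspace, so it is zero. Thus $x\mapsto(\gamma x)_{\gamma\in\Gamma}$ is an isomorphism from $\U$ onto a subspace $W\subseteq\U^{|\Gamma|}$ of dimension $d$. It maps $3G$ into $(3H)^{|\Gamma|}\cap W$. Lemma \ref{lp}, with $s=2|\Gamma|^3d^5$, yields
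$$|3G|\ \leq\ \Big|3s\sum_{\omega\in\Omega}\omega H\Big|\ \leq\ K^{6sd^4}\,|3sd^2H|\ \leq\ K^{12sd^4}|A|.$$
A translate of $A+2G$ lies in $3G$. By Lemma \ref{cov}, $2G$ is covered by at most $K^{12sd^4}$ translates of $G$. Furthermore, since $A\subseteq P$, the inclusion (\ref{H}) gives
$$GG\subseteq 4Z=2H\subseteq 2X+2G.$$
We conclude that there is an absolute constant $c$ such that, with $K_1=K^{(2d)^c}$, the set $G$ is a $K_1$-approximate subring, the multiplications by elements of $P$ are $K_1$-controlled on $G$, and $|A|\leq|G|\leq K_1|A|$.

Let $C=c+C_0+1$. Then $K_1^{(2d)^{C_0}}\leq K^{1/\varepsilon}<|A|\leq|G|$, so Proposition \ref{form} applies with $K_1$ in place of $K$. Let $V$ be the finite form that it provides. By (ii) we have $P\subseteq V$. On the other hand, $\langle P\rangle$ is a $\Gamma$-stable subring containing $G$, so $V\subseteq\langle P\rangle$. Hence $\langle P\rangle=V$, and (i) gives
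$$|\langle P\rangle|\leq K_1^{(2d)^{C_0}+1}|A|\leq K^{1/\varepsilon}|A|,$$
as required.
\endproof

\proof[Proof of Theorem \ref{lie}]
Since $\mathrm{ad}\,[x,y]=[\mathrm{ad}\,x,\mathrm{ad}\,y]$ and $A$ generates $\mathfrak g$, the operators $\mathrm{ad}\,a$, $a\in A$, generate $M(\mathfrak g)$. We apply Theorem \ref{main} with $P=A$. By anticommutativity $Z=[A,A]$. Either $K\geq|A|^\varepsilon$, or $\langle A\rangle$ is a finite form and $K\geq(|\langle A\rangle|/|A|)^\varepsilon$. Both assertions follow.
\endproof

\proof[Proof of Corollary \ref{diam}]
We regard $\U$ as an algebra over its centroid. For any generating set, the span of the products of length at most $2^j$ increases strictly with $j$ until it is a subalgebra, and then it equals $\U$. So the products of length at most $2^{d-1}$ span $\U$, and they may serve as the set $P$ in Theorem \ref{main}.

Put $A_0=A\cup\{0\}$ and $A_{i+1}=A_i+Z_i$, where $Z_i$ is formed from $A_i$ with this choice of $P$. Then $A_i\subseteq A_{i+1}$, and each step multiplies the length of the expressions by at most $2^{d-1}+2$. Let $x_i=\log_2|A_i|$ and $y=\log_2|\U|$. We have $x_0\geq 1$ and, by Theorem \ref{main},
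$$x_{i+1}\geq x_i+\varepsilon\min\{x_i,\ y-x_i\}.$$
After $O(\varepsilon^{-1}\log(2y))$ steps we reach $y-x_i<1$. Then $A_i$ contains more than half of $\U$, and $A_i+A_i=\U$.
\endproof

\begin{rem}\label{witt}
Let $p\geq 5$ be a prime and let $\mathfrak g$ be the Witt algebra over $\F_p$. It is simple of dimension $d=p$, with basis $e_{-1},\dots,e_{p-2}$ and $[e_i,e_j]=(j-i)e_{i+j}$, where terms out of range are zero. Denote by $\mathfrak g_j$ the span of the $e_i$ with $i\geq j$. Put $r=(p-1)/2$ and $A=\mathfrak g_r\cup\{e_{-1}\}$. Then $\langle A\rangle=\mathfrak g$ and $[A,A]\subseteq\mathfrak g_{r-1}$, so $|A+[A,A]|\leq 2p|A|$. Both $|A|$ and $|\mathfrak g|/|A|$ are at least $p^r$. Hence the inequality of Theorem \ref{lie} can hold only if $\varepsilon\leq 4/(d-1)$.
\end{rem}

\end{document}
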